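\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title{Kerr Combs of the Lugiato-Lefever Model at Large Normal Dispersion:\\
Stable Breathers and the Extinction Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much normal dispersion a Kerr comb can withstand in the Lugiato-Lefever model of a ring resonator.
At detuning $\alpha$, stationary combs and modulational instability both end when the dispersion parameter reaches $\beta=2(\alpha-\sqrt3)$.
We prove that comb generation does not end there: its true threshold is of order $\alpha\ln\alpha$.
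Above a constant multiple of $\alpha\ln\alpha$, every solution becomes flat, for every pump power.
Up to a smaller multiple, there are exponentially stable breathing combs, for pump powers that spread across the three-equilibria area as $\alpha$ grows.
They are sustained by a high-order resonance between the pumped mode and its first sidebands, and they occur where the cavity has no stationary pattern at all, stable or unstable.
All the arguments are analytical.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A Kerr resonator driven by a continuous-wave laser can transfer the pump light to many of its eigenmodes and emit a frequency comb. The total intracavity field obeys the Lugiato-Lefever equation (LLE)~\cite{LL,ChemboMenyuk}, whose parameters are the detuning $\alpha$, the dispersion $\beta$ and the pump amplitude $F$. A basic problem is to locate the parameters for which a comb can exist.

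For normal dispersion, Godey, Balakireva, Coillet and Chembo~\cite{Godey} mapped the spatial bifurcations of the equilibria in the $\alpha$--$F^2$ plane. Their simulations gave dark solitons in a thin band of the three-equilibria area, and flat states everywhere else. That map ignores the boundary conditions, so it does not depend on $\beta$. The solutions that rely on the finite size of the cavity were left as an open problem.

Dark solitons have since been observed~\cite{Xue} and organized in a collapsed snaking diagram~\cite{ParraRivas}. They can turn into breathers through a Hopf bifurcation, or drift~\cite{ParraRivas,Bao,Lobanov}. Rigorous work includes normal forms~\cite{Godey2017}, periodic waves near the Turing instability~\cite{Delcey}, and dark pulses under a spatially periodic pump~\cite{Bengel}. In a finite cavity, modulational instability requires $\beta<2(\alpha-\sqrt3)$~\cite{Hansson}. Mandel and Reichel~\cite{MandelReichel} constructed global branches of stationary combs in that range, and excluded stationary combs outside a detuning interval that depends on $F$ and $\beta$.

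These theorems concern fields that are stationary in some frame, and the breathers just mentioned bifurcate from such fields. One may therefore expect comb generation to stop where the stationary patterns stop. We show that it survives for dispersions larger by an unbounded factor, and we find the order of this factor, which is $\ln\alpha$. To our knowledge, neither this threshold nor the stable breathers that reach it have been reported before.

The mechanism is the following. In the frame of the pump, small oscillations of the pumped mode around the lower equilibrium carry negative energy, while at large dispersion the sidebands carry positive energy. If the first sidebands oscillate $p$ times faster than the pumped mode, one pair of sideband quanta and $2p$ quanta of the pumped mode can be created at no energy cost. The rate of this process, in units of the losses, is $\alpha$ times a factor exponentially small in $p\sim\beta/\alpha$. It can thus balance the losses up to $p\sim\ln\alpha$. A similar competition between damping and resonance order is known in celestial mechanics~\cite{Biasco}. Here the main difficulties are to bound the exponentially small rate from below, and to control infinitely many other modes.

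The article is organized as follows. Section~\ref{model} presents the model and states the results. Section~\ref{stationary} deals with equilibria and stationary combs, and Sec.~\ref{extinction} with the extinction of all combs. The breathers are constructed in Sec.~\ref{breathers}, the losses that they tolerate are estimated in Sec.~\ref{strength}, and their stability is proved in Sec.~\ref{stability}. Section~\ref{influence} returns to the physical parameters, and the last section concludes.

\section{The model}
\label{model}

We use the normalization of ref.~\cite{Godey},
\begin{equation}
\frac{\partial\psi}{\partial\tau}=-(1+i\alpha)\psi+i|\psi|^2\psi-i\frac{\beta}{2}\frac{\partial^2\psi}{\partial\theta^2}+F ,
\label{LLE}
\end{equation}
where $\psi$ is $2\pi$-periodic in $\theta$, and $\beta,F>0$. We write $\av{\cdot}$ for the average over $\theta$, $\|u\|^2=\av{|u|^2}$ and $L=-\partial_\theta^2$. Initial conditions belong to the Sobolev space $H^1$. Solutions exist locally because $H^1$ is an algebra, and globally by the energy bounds of Sec.~\ref{extinction}.

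We call a solution a \emph{comb} if $\|\psi_\theta\|$ does not tend to zero as $\tau\to\infty$. Its time dependence is arbitrary. Let $\beta_{\rm c}(\alpha)$ be the supremum of the values of $\beta$ for which a comb exists for some $F$. Let $\beta_{\rm st}(\alpha)$ be the same supremum for stationary or rigidly drifting combs. We prove three statements.

\begin{itemize}
\item[(I)] \emph{Stationary combs.} For $\alpha>\sqrt3$ one has $\beta_{\rm st}=2(\alpha-\sqrt3)$. For $\beta>\beta_{\rm st}$, no equilibrium has an unstable sideband.

\item[(II)] \emph{Extinction.} There is an absolute constant $C_0$ with the following property. If $\alpha\ge2$ and $\beta\ge C_0\,\alpha\ln\alpha$, then $\|\psi_\theta\|$ decays exponentially, for every $F$ and every initial condition.

\item[(III)] \emph{Stable breathers.} Let $0<F_0^2<4/27$ and $\delta>0$. There is $C_1$ such that, whenever $C_1\le R\le(\ln\alpha)/C_1$, one can find $\beta$ and $F$ with
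\begin{equation}
\Big|\frac{\beta}{R\alpha}-1\Big|<\delta ,\qquad \Big|\frac{F^2}{\alpha^3}-F_0^2\Big|<\delta ,
\label{target}
\end{equation}
for which Eq.~(\ref{LLE}) has a time-periodic comb with $\|\psi-\av\psi\|^2\ge\alpha^2/(C_1\beta)$ at all times. This comb is stable: every solution that starts sufficiently close to it in $H^1$ stays close and converges exponentially to one of its translates in $\tau$ and $\theta$.
\end{itemize}

Statement (I) is elementary and serves as the point of comparison. The main results are (II) and (III). Together they give, with an absolute constant $C$,
\begin{equation}
C^{-1}\alpha\ln\alpha\le\beta_{\rm c}(\alpha)\le C\,\alpha\ln\alpha\qquad\text{for all }\alpha\ge2 .
\label{main}
\end{equation}
The letter $C$ denotes positive constants that may change from line to line.

\section{Equilibria and stationary combs}
\label{stationary}

The intensity $\rho=|\psi_{\rm e}|^2$ of an equilibrium solves $F^2=\rho[1+(\rho-\alpha)^2]$. For large $\alpha$, there are three equilibria when $F^2$ lies between $F_-^2\simeq\alpha$ and $F_+^2\simeq4\alpha^3/27$. The values of $F_0^2$ in (III) therefore cover the whole three-equilibria area on the scale $\alpha^3$.

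A perturbation in the mode $n$ has the growth rates $-1\pm\sqrt{1-d_n}$, where
\[
d_n=1+(\rho-\alpha_n)(3\rho-\alpha_n),\qquad \alpha_n=\alpha-\beta n^2/2 .
\]
If $\alpha_n<\sqrt3$, then $d_n>0$ for all $\rho>0$. Hence all sidebands are damped when $\beta>2(\alpha-\sqrt3)$.

For $\beta$ slightly below this value, $d_1$ has two simple positive zeros, and $d_n>0$ for $n\ge2$. At least one of these zeros is not a zero of $d_0$, since $d_0-d_1$ is affine and not constant. The Crandall-Rabinowitz theorem~\cite{CR}, applied to even functions, then yields stationary combs, as in ref.~\cite{MandelReichel}.

Conversely, let $\psi(\theta-V\tau)$ be a nonconstant solution. We multiply Eq.~(\ref{LLE}) by $\bar\psi_\theta$ and average. The imaginary part gives $\av{\psi\bar\psi_\theta}=0$. We then set $M=\av\psi$ and $u=\psi-M$, multiply by $\bar u$ and average again:
\[
Z\equiv\av{(|\psi|^2\psi-|M|^2M)\bar u}=(\alpha-i)\|u\|^2-\frac\beta2\|u_\theta\|^2 .
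\]
We also have $Z=\int_0^1\av{2|z|^2+z^2}\,dt$ with $z=(M+tu)\bar u$. The integrand lies in the sector $|\arg|\le\pi/6$, which is the cubic case of a classical inequality~\cite{LP}. Where $u\ne0$, the number $z$ is either real or has an argument strictly monotone in $t$, so the integrand is inside the open sector for almost every $t$. Thus $\re Z>\sqrt3\,|\im Z|$, that is, $(\alpha-\sqrt3)\|u\|^2>\frac\beta2\|u_\theta\|^2$. Since $\|u_\theta\|\ge\|u\|$, this proves (I).

It will be convenient to measure the field from an equilibrium. We set $\psi=\psi_{\rm e}(1+v)$ and $s=\tau/\eps$, where $\eps>0$ is a free time scale. Then
\begin{equation}
v_s=-\eps v+i\left[(\ell L-a)v+g\,(\bar v+v^2+2|v|^2+|v|^2v)\right],
\label{rel}
\end{equation}
and the new parameters are defined by
\begin{equation}
\alpha=\frac{a+2g}{\eps},\qquad \beta=\frac{2\ell}{\eps},\qquad \rho=\frac g\eps .
\label{dictionary}
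\end{equation}
The bracket in Eq.~(\ref{rel}) is $\partial E/\partial\bar v$, with
\begin{equation}
E=\Big\langle\ell|v_\theta|^2-(a+g)|v|^2+\frac g2\big(2\re v+|v|^2\big)^2\Big\rangle ,
\qquad
\frac{dE}{ds}=-2\eps\im\av{\bar v v_s}.
\label{energy}
\end{equation}

\section{Extinction of the combs}
\label{extinction}

We prove (II), with $\alpha\ge2$. There are two cases, depending on the pump.

\subsection{First case: $F>\alpha^{3/2}$}

At $\rho=4\alpha/3$ one has $\rho[1+(\rho-\alpha)^2]<\alpha^3$, so there is an equilibrium with $\rho>4\alpha/3$. We use it in Eq.~(\ref{rel}), with $\eps=1$. Then $-(a+g)=\rho-\alpha>0$, and $E$ controls the $H^1$ norm of $v$. With $x=\re v$,
\begin{align*}
-\frac12\frac{dE}{d\tau}
&=\big\langle\ell|v_\theta|^2+(\rho-\alpha)|v|^2+\rho\,(2x^2+3x|v|^2+|v|^4)\big\rangle\\
&\ge\big\langle\ell|v_\theta|^2+(\tfrac34\rho-\alpha)|v|^2+\rho\,(|v|^2+\tfrac32x)^2\big\rangle .
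\end{align*}
The last expression is at least a positive multiple of $E$. Hence $v$ decays exponentially.

\subsection{Second case: $F\le\alpha^{3/2}$}

We set $\psi=-i\sqrt\alpha\,u$, $t=\alpha\tau$, $\lambda=\beta/2\alpha$ and $\tilde F=F/\alpha^{3/2}\le1$. The LLE becomes $u_t=-u/\alpha+i\,\partial H/\partial\bar u$, where
\[
H=\lambda K+W,\qquad K=\|u_\theta\|^2,\qquad W=\av{\tfrac12|u|^4-|u|^2+2\tilde F\re u}.
\]
One finds
\[
\frac{dH}{dt}=-\frac2\alpha\big(H+\av{\tfrac12|u|^4-\tilde F\re u}\big)\le-\frac2\alpha(H-1).
\]
After a transient we have $H\le2$, and therefore
\begin{equation}
\lambda K+\|u\|^2\le R_0^2
\label{absorb}
\end{equation}
with an absolute constant $R_0$.

The dispersive flow $\mathcal R_t=e^{itL}$ is a $2\pi$-periodic isometry of $H^1$. For large $\lambda$ it can be averaged out up to an exponentially small remainder. This is the method of Neishtadt~\cite{Neishtadt}, which Bambusi~\cite{Bambusi} applied to the conservative Schr\"odinger equation. We give the version needed here.

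We treat $u$ and $\bar u$ as independent. For a holomorphic functional $G$, let $|G|_r$ be the supremum of the $H^1$ norm of its Hamiltonian vector field $X_G$ on the complex ball of radius $r$. Let $M$ be an absolute bound for $|W|_{R_0+4}$.

Suppose that the Hamiltonian has the form $\lambda K+Z+P$, where $Z$ is invariant under $\mathcal R_t$, $|Z|_r\le2M$ and $|P|_r\le M$. Let $\bar P$ be the average of $P\circ\mathcal R_t$ over $t$, and let
\[
\chi=\frac1{2\pi\lambda}\int_0^{2\pi}t\,(P-\bar P)\circ\mathcal R_t\,dt .
\]
Then $|\chi|_r\le2\pi|P|_r/\lambda$ and $\lambda\,dK\cdot X_\chi=\bar P-P$. If $\phi^t$ is the flow of $\chi$, the map $\phi^1$ transforms the Hamiltonian into $\lambda K+(Z+\bar P)+P'$, with
\[
P'=(Z+P)\circ\phi^1-(Z+P)-\int_0^1\big[(P-\bar P)\circ\phi^t-(P-\bar P)\big]dt .
\]
If $|\chi|_r\le d/8$, Cauchy's inequality gives $|G\circ\phi^t-G|_{r-d}\le C|\chi|_r|G|_r/d$ for $0\le t\le1$. We choose $d=C'M/\lambda$ with $C'$ large, and obtain $|P'|_{r-d}\le|P|_r/2$.

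We start from $Z=0$, $P=W$, $r=R_0+4$ and perform $\lfloor1/d\rfloor$ steps. The result is a map $\mathcal T={\rm id}+O(1/\lambda)$ on the ball of radius $R_0+3$ such that
\[
H\circ\mathcal T=\lambda K+Z+P,\qquad dK\cdot X_Z=0,\qquad |P|_{R_0+3}\le Ce^{-\lambda/C}.
\]
Every step preserves reality and commutes with translations in $\theta$.

For large $\lambda$, Eq.~(\ref{absorb}) allows us to write $u=\mathcal T(y)$ with $y$ in the ball of radius $R_0+1$. Then
\[
\frac{d}{dt}K(y)=dK(y)\cdot\Big[X_P(y)-\frac{y+Y(y)}{\alpha}\Big],
\qquad Y(y)=D\mathcal T(y)^{-1}\mathcal T(y)-y=O(1/\lambda).
\]
This identity is valid for $H^1$ solutions, because $\lambda K(y)=H(u)-(Z+P)(y)$ and the gradient of $Z+P$ belongs to $H^1$.

By translation invariance, $X_P$ and $Y$ map constants to constants. Comparing their values at $y$ and at $\av y$, we get $\|\partial_\theta X_P\|\le Ce^{-\lambda/C}\|y_\theta\|$ and $\|\partial_\theta Y\|\le C\|y_\theta\|/\lambda$. It follows that
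\[
\frac{d}{dt}K(y)\le\Big(-\frac2\alpha+\frac{C}{\alpha\lambda}+Ce^{-\lambda/C}\Big)K(y)\le-\frac{K(y)}\alpha
\]
as soon as $\lambda\ge\frac12C_0\ln\alpha$ with $C_0$ large. The same comparison applied to $\mathcal T$ gives $K(u)\le CK(y)$. This proves (II).

\section{Breathing combs}
\label{breathers}

We now look for solutions of Eq.~(\ref{rel}) that are even in $\theta$ and $2\pi$-periodic in $s$. The damping $\eps$ is treated as an unknown, of either sign.

\subsection{Choice of the resonance}

The linear frequencies of Eq.~(\ref{rel}) are $\nu=\sqrt{a^2-g^2}$ for the pumped mode, and $\omega_n=\sqrt{(\ell n^2-a)^2-g^2}$ for $n\ne0$. We fix a rational number $\xi>1$ with denominator $q$. For a large integer $p$, we set
\begin{equation}
\ell=p+\xi,\qquad a_p=\xi-\frac{\xi^2-1}{2\ell},\qquad g_p=\sqrt{a_p^2-1}.
\label{base}
\end{equation}
At $(a,g)=(a_p,g_p)$ one has exactly $\nu=1$ and $\omega_1=p$.

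The parameters $(a,g,\eps)$ vary in a small fixed complex neighborhood of $(\xi,\sqrt{\xi^2-1},0)$. There, uniformly in $n$,
\begin{equation}
\omega_n-\omega_1=\ell(n^2-1)+\frac{g^2}{2\ell}\Big(1-\frac1{n^2}\Big)+O(\ell^{-2}).
\label{gap}
\end{equation}
The first term is a multiple of $1/q$. Hence $\Lambda_n=e^{2\pi i(\omega_n-\omega_1)}$ satisfies
\begin{equation}
|\Lambda_n-1|\ge1/(C\ell)\qquad\text{for all }|n|\ge2 .
\label{divisor}
\end{equation}
This uniform bound is the reason for taking $\xi$ rational.

From here to the end of Sec.~\ref{stability}, constants depend only on $\xi$ unless stated otherwise. Complex conjugates are replaced by independent starred variables, and each equation has a starred counterpart. The estimates hold on complex balls of fixed size, so they can be differentiated by Cauchy's inequality.

\subsection{Averaged dynamics}

We introduce a small amplitude $A$ and write
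\[
v=A(\mu+\ell^{-1/2}w),\qquad \mu_\theta=0,\qquad\av w=0,\qquad m=A\mu,\qquad\sigma=m+m^*+mm^* .
\]
We also write $\mu=X+i\varphi$ and $\mu^*=X-i\varphi$. Equation~(\ref{rel}) splits into
\begin{align}
\mu_s&=-(\eps+ia)\mu+ig\mu^*+igA(\mu^2+2\mu\mu^*+A\mu^2\mu^*)+igA\ell^{-1}\av{\mathcal Q},
\label{mean}\\
w_s&=-\eps w+i(\ell L-a+2g\sigma)w+ig(1+m)^2w^*+igA\ell^{-1/2}\,\Pi\mathcal Q .
\label{side}
\end{align}
Here $\Pi$ removes the average, and $\mathcal Q=(1+m^*)w^2+2(1+m)ww^*+A\ell^{-1/2}w^2w^*$.

Let $\omega$ and $B$ be the Fourier multipliers $\omega_n$ and $B_n=g/(\ell n^2-a+\omega_n)=O(1/\ell)$. The Bogoliubov variable $c=w+Bw^*$ diagonalizes the linear part, and in $H^1$
\begin{gather*}
c_s=(-\eps+i\omega+2ig\sigma)c+ig\,\mathcal G+O(A/\ell),\\
\mathcal G=(2m+m^2)c^*+A\ell^{-1/2}\,\Pi\big[(1+m^*)c^2+2(1+m)cc^*\big].
\end{gather*}
The multiplier $\omega-\ell L$ is uniformly bounded. For data in a fixed ball and small $|A|$, the solution therefore exists on $[0,2\pi]$ and is holomorphic in the data and parameters. The variables $\mu$, $\hat c=e^{-i\ell Ls}c$ and their starred counterparts are bounded and Lipschitz in $s$, uniformly in $\ell$.

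In these slow variables, the three terms of $e^{-i\ell Ls}\mathcal G$ oscillate at the frequencies $-2\ell n^2$, $-2\ell n_1n_2$ and $-2\ell nn_2$, where $n=n_1+n_2$ and all indices are nonzero. They have zero mean over a time $2\pi/\ell$. Freezing the slow variables on successive intervals of this length shows that they contribute $O(A/\ell)$ to Duhamel's formula. Thus
\begin{equation}
c(s)=e^{s(-\eps+i\omega)+i\Theta(s)}c(0)+O(A/\ell),\qquad\Theta(s)=2g\int_0^s\sigma\,ds'=O(A).
\label{avc}
\end{equation}

In Eq.~(\ref{mean}), the terms $\av{c^2}$ and $\av{c^2c^*}$ oscillate in the same way. Moreover, Eq.~(\ref{avc}) gives $\av{cc^*}=\mathcal N+O(|\eps|+|A|/\ell)$, where $\mathcal N$ is the initial value. Let $\hat\mu$ solve Eq.~(\ref{mean}) with $\av{\mathcal Q}$ replaced by $2(1+A\hat\mu)\mathcal N$, and with $\hat\mu(0)=\mu(0)$. Gronwall's lemma gives
\begin{equation}
\mu(s)=\hat\mu(s)+O\big(|A|\ell^{-2}+|\eps|\big).
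\label{avmu}
\end{equation}

\subsection{A family of periodic solutions}

For even fields we write $c=c_1\sqrt2\cos\theta+h$, where $h$ contains the modes $|n|\ge2$. We prescribe $A$ and a phase $\vartheta$. The unknowns are $a$, $g$, $\eps$, a number $b$, and the initial data. We impose the following equations, with the starred counterparts of those involving $c_1$ or $h$:
\begin{gather}
\frac1\pi\int_0^{2\pi}Xe^{\pm is}ds=1,\qquad\frac1{2\pi}\int_0^{2\pi}c_1e^{-ips}ds=be^{i\vartheta},
\label{norm}\\
\varphi(2\pi)=\varphi(0),\qquad c_1(2\pi)=c_1(0),
\label{per}\\
(\Lambda-1)^{-1}\Big[h(2\pi)-\frac{c_1(2\pi)}{c_1(0)}\,h(0)\Big]=0,
\label{high}\\
\frac1{4\pi iA^2}\int_0^{2\pi}\av{v^*v_s-vv^*_s}\,ds=0 .
\label{action}
\end{gather}
By Eq.~(\ref{energy}), the last condition balances the energy over one period. It replaces the periodicity of $X$.

Each equation differs by $O(A)$ from its limit at $A=0$, uniformly in $p$. For Eq.~(\ref{high}) this follows from Eqs.~(\ref{divisor}) and (\ref{avc}), which show that the left side equals $e^{2\pi(-\eps+i\omega_1)}h(0)+O(A)$. The left side of Eq.~(\ref{action}) is, up to $O(A)$, the time average of
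\[
-(a-g)X^2-(a+g)\varphi^2+\ell^{-1}\av{c^*\omega(1-B^2)^{-1}c}.
\]

At $A=0$ the system has the solution
\[
(a,g,\eps)=(a_p,g_p,0),\quad\mu(0)=\mu^*(0)=1,\quad c_1(0)=be^{i\vartheta},\quad h=0,\quad b^2=(a_p-g_p)(1-B_1^2)\frac\ell p ,
\]
with $b>0$ bounded away from zero. The Jacobian at this point is block triangular:
\begin{itemize}
\item The three equations (\ref{per}) determine the variations of $\nu$, $\omega_1$ and $\eps$. The map $(a,g)\mapsto(\nu,\omega_1)$ is uniformly invertible, since $\partial_g\nu=-g$, $\partial_a\omega_1\to-1$ and $\partial_g\omega_1\to0$.
\item Equation~(\ref{high}) determines $h(0)$.
\item Equations~(\ref{norm}) give the other data in terms of $b$, and Eq.~(\ref{action}) determines $b$.
\end{itemize}
Its inverse is bounded uniformly in $p$. The implicit function theorem provides a radius $r>0$, \emph{independent of $p$}, and a locally unique solution for $|A|<r$ and $\vartheta$ in a fixed strip around the real axis. This solution is holomorphic and lies within $O(A)$ of its value at $A=0$. In particular we may assume $|\eps|\le1$.

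For real $A$ and $\vartheta$, uniqueness shows that the parameters are real and that stars denote complex conjugates. Equations~(\ref{per}) and (\ref{high}) say that $\varphi$ and $w$ return to their initial values, and Eq.~(\ref{action}) says that $E$ does. Near $X=1$, $E/A^2$ is strictly monotone in $X$. Hence $X$ returns too, and the solution is periodic.

The construction works equally in $H^3$. After reducing $r$, the solution thus belongs to $H^3$, so that $v_s$ and $v_\theta$ belong to $H^1$.

Finally, the shift $\theta\to\theta+\pi$ changes $\vartheta$ into $\vartheta+\pi$. The reversal $v(s)\to\bar v(-s)$ changes $(\vartheta,\eps)$ into $(-\vartheta,-\eps)$. By uniqueness, $a$, $g$ and $E(v(0))$ are even and $\pi$-periodic in $\vartheta$, and
\begin{equation}
\eps(A,\vartheta)=\sum_{k\ge1}\eps_k(A)\sin2k\vartheta .
\label{fourier}
\end{equation}

\section{Strength of the resonance}
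\label{strength}

A member of this family solves the LLE only if $\eps>0$, and its detuning is then of order $1/\eps$. We therefore need a lower bound on $\eps$.

\subsection{The leading coefficient}

In this subsection $p$ is fixed and $A\to0$, so no uniformity is required. We work in the algebra of even, $2\pi$-periodic fields of class $H^1$ in $s$ with values in $H^1$. By Eq.~(\ref{divisor}), the linear problem at $(a_p,g_p,0)$ has a four-dimensional kernel and a bounded inverse on a complement.

We perform a Lyapunov-Schmidt reduction, with the kernel coordinates
\[
\bA=\frac1{2\pi}\int_0^{2\pi}(m+m^*)e^{is}ds,\qquad\bB=\frac{1}{2\pi}\int_0^{2\pi}A\ell^{-1/2}c_1e^{-ips}ds
\]
and $\bA^*$, $\bB^*$. Let $R_{\bA}$, $R_{\bA^*}$, $R_{\bB}$, $R_{\bB^*}$ be the four reduced equations. Under shifts of $s$, and under $\theta\to\theta+\pi$, they transform like the corresponding coordinates. The products $\bA^*R_{\bA}$, $\bA R_{\bA^*}$, $\bB^*R_{\bB}$, $\bB R_{\bB^*}$ and the integral in Eq.~(\ref{action}) are thus convergent series in the invariants
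\[
\bA\bA^*,\qquad\bB\bB^*,\qquad\bA^{2p}\bB^2,\qquad\bA^{*2p}\bB^{*2}.
\]

On our family, $\bA=\bA^*=A$ and $\bB=A\ell^{-1/2}be^{i\vartheta}$. After division by $A^2$, these series become holomorphic functions of $(a,g,\eps,b)$ and of
\[
A^2,\qquad\zeta=A^{2p}e^{2i\vartheta},\qquad\zeta^*=A^{2p}e^{-2i\vartheta}.
\]
Let $\kappa$ be the coefficient of $\bA^{*2p}\bB^*$ in $R_{\bB}$. Up to terms divisible by $A^2$ or quadratic in $(\zeta,\zeta^*)$, the two sideband equations read
\begin{equation}
-\eps+i(\omega_1-p)+\kappa\,\zeta^*=0,\qquad-\eps-i(\omega_1-p)+\kappa^*\zeta=0 .
\label{reduced}
\end{equation}
The equation $\bA^*R_{\bA}-\bA R_{\bA^*}=0$ determines $\nu$, and Eq.~(\ref{action}) determines $b$. By the implicit function theorem, $\eps$ is a holomorphic function of $(A^2,\zeta,\zeta^*)$. Adding the two equations (\ref{reduced}), we conclude that
\begin{equation}
\eps_k(A)=O(A^{2pk}),\qquad\lim_{A\to0}|\eps_1(A)/A^{2p}|=|\kappa| ,
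\label{order}
\end{equation}
where $\kappa$ is evaluated at $(a_p,g_p,0)$.

\subsection{A monodromy identity}

The coefficient $\kappa$ appears at order $2p$ of perturbation theory, and cancellations could make it vanish. We exclude this by proving
\begin{equation}
|\kappa|\ge e^{-Cp}.
\label{kappa}
\end{equation}

We take $(a,g,\eps)=(a_p,g_p,0)$ and $\bA=\bB=0$. When $\bB^*=0$ as well, the symmetries force all the reduced equations to vanish. The reduction then gives an exact flat complex solution, which is a power series in $z=\bA^*e^{is}$. It is determined by $m+m^*=z+O(z^2)$, and it is rational. With
\[
f=a+g>1,\qquad f_\pm=f\pm1,\qquad t=-gz/4,
\]
the functions $U=1+m$ and $V=1+m^*$ are
\begin{equation}
U=\frac{(1-f_+t)(1-f_-^2t/f_+)}{(1-f_-t)^2},\qquad
V=\frac{(1-f_-t)(1-f_+^2t/f_-)}{(1-f_+t)^2}.
\label{UV}
\end{equation}
To verify this, note that $2gf=f^2-1$, so that
\[
\varrho\equiv gUV=g-\frac2{1-f_+t}+\frac2{1-f_-t},\qquad
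\frac fU=f+\frac1{1-f_+t}-\frac1{1-f_-^2t/f_+}.
\]
These formulas give $U'=(\varrho-g-f)U+f$, where the prime is $t\,d/dt=-i\,d/ds$. This is the flat form of Eq.~(\ref{rel}). The equation for $V$ follows because the map $t\mapsto t_0^2/t$, with $t_0=(f_+f_-)^{-1/2}$, exchanges $U$ and $V$.

The linearization of Eq.~(\ref{side}) around this solution, in the first mode, is
\begin{equation}
Y'=\begin{pmatrix}\ell-g-f+2\varrho&gU^2\\-gV^2&-(\ell-g-f+2\varrho)\end{pmatrix}Y,
\qquad Y=\begin{pmatrix}w\\w^*\end{pmatrix}.
\label{fuchs}
\end{equation}
The matrix is traceless, so the determinant of two solutions is constant. The singular points are $0$, $t_1=1/f_+$, $t_2=1/f_-$ and $\infty$. The involution $\iota$ that combines $t\mapsto t_0^2/t$ with $w\leftrightarrow w^*$ maps solutions to solutions. We show that each local monodromy has the form
\begin{equation}
M_jY=Y+k_j\det(Y_j,Y)\,Y_j .
\label{unip}
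\end{equation}
It suffices to treat $0$ and $t_1$. We then take $Y_\infty=\iota Y_0$ and $Y_2=\iota Y_1$, which gives $|k_\infty|=|k_0|$ and $|k_2|=|k_1|$.

\emph{The point $0$.} The exponents are $\pm p$. Let $Y_0$ be the solution with $(c,c^*)=z^p[(1,0)+O(z)]$. The Frobenius recursion that starts from $(c,c^*)=z^{-p}(0,1)$ is precisely the Lyapunov-Schmidt recursion for the terms linear in $\bB^*$. Its obstruction at step $2p$ is $\kappa$, so the second solution contains the term $\kappa sY_0$. Hence Eq.~(\ref{unip}) holds with $|k_0|=2\pi(1-B_1^2)|\kappa|$.

In the recursion for $Y_0$, the matrix inverted at step $j$ has eigenvalues $j$ and $j+2p$, and its inverse is $O(1/j)$. The series for $z^{-p}Y_0$ is therefore bounded on a fixed disk. Gronwall's lemma along the negative axis then gives $|Y_0(-t_0)|\le e^{Cp}$. Since $-t_0$ is a fixed point of $\iota$, on that axis
\begin{equation}
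|\det(Y_0,Y_\infty)|\le e^{Cp}.
\label{W0}
\end{equation}

\emph{The point $t_1$.} In the variables $Z=(Z_1,Z_2)=(w/U,w^*/V)$, Eq.~(\ref{fuchs}) becomes
\begin{equation}
Z_1'=(\ell+\varrho-f/U)Z_1+\varrho Z_2,\qquad Z_2'=-(\ell+\varrho-f/V)Z_2-\varrho Z_1 .
\label{Zsys}
\end{equation}
With $x=\ln(t/t_1)$, its matrix is
\[
\frac{\mathsf R}{x}+\ell\,\mathsf D+(\text{bounded holomorphic terms}),\qquad
\mathsf R=\begin{pmatrix}3&2\\-2&-2\end{pmatrix},\quad\mathsf D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The exponents are $2$ and $-1$. Let $Y_1$ correspond to the real solution $Z=x^2[(2,-1)+O(x)]$.

The other solution starts as $x^{-1}\sum_jZ^{(j)}x^j$. To leading order in $\ell$, its coefficients obey $(j-1-\mathsf R)Z^{(j)}=\ell\,\mathsf DZ^{(j-1)}$, which gives
\[
Z^{(0)}=(1,-2),\qquad Z^{(1)}\simeq\ell\,(-3,4),\qquad Z^{(2)}\simeq\ell^2\,(\tfrac{17}2,-7).
\]
At $j=3$ we project on $(2,1)$, the left null vector of $2-\mathsf R$. The coefficient of $Y_1\ln x$ is found to be $8\ell^3+O(\ell^2)$. The determinant of $Y_1$ with this solution is $-6/g$. Hence Eq.~(\ref{unip}) holds, with $|k_1|\ge1$ for large $p$.

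\emph{The interval $(t_1,t_2)$.} There $U$ and $V$ are negative, and $\varrho>g$. Equation~(\ref{Zsys}) shows that $J=Z_1^2-Z_2^2$ satisfies
\[
\tfrac12J'=(\ell-f/U)Z_1^2+(\ell-f/V)Z_2^2+\varrho\,(Z_1+Z_2)^2\ge\ell J .
\]
For $Y_1$, the $j$th Frobenius coefficient is bounded by $C(C\ell)^j$. Thus $J\ge x^4$ at some point $x\ge1/(C\ell)$ of order $1/\ell$. It follows that $J(t_0)\ge C^{-1}\ell^{-4}e^{\ell/C}\ge1$. At the fixed point $t_0$ we have $U=V$ and $U^2>1$, so
\begin{equation}
\det(Y_1,Y_2)=U^2J\big|_{t_0}\ge1 .
\label{W1}
\end{equation}

On the sphere with the four singular points removed, a loop around the segment $[t_1,t_2]$ can be deformed into a loop around the negative half-axis, traversed backwards. The monodromies have determinant one, so $\tr M_1M_2=\tr M_0M_\infty$. Equation~(\ref{unip}) gives $\tr M_iM_j=2-k_ik_j\det(Y_i,Y_j)^2$. We arrive at the exact identity
\begin{equation}
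|k_0\det(Y_0,Y_\infty)|=|k_1\det(Y_1,Y_2)| .
\end{equation}
With Eqs.~(\ref{W0}) and (\ref{W1}), it proves Eq.~(\ref{kappa}).

\subsection{Finite amplitudes}

We must transfer this bound from $A\to0$ to amplitudes that do not shrink with $p$. Since $|\eps|\le1$ for $|A|<r$, Eq.~(\ref{order}) and Schwarz's lemma give
\begin{equation}
|\eps_k(A)|\le2(|A|/r)^{2pk}.
\label{schwarz}
\end{equation}
The function $G=\eps_1/A^{2p}$ is thus bounded by $e^{Cp}$, while $|G(0)|\ge e^{-Cp}$.

Let $r'\le r/2$. We apply the two-constants theorem~\cite{Ransford} in the disk $|A|<2r'$ slit along $I=[r'/2,r']$. It states that $|G(0)|\le(\max_I|G|)^{\varkappa}(\sup|G|)^{1-\varkappa}$, where $\varkappa>0$ is the harmonic measure of the slit seen from $0$. By scaling, $\varkappa$ does not depend on $r'$. Hence, for each large $p$, there is a real $A\in I$ such that
\[
|\eps_1(A)|\ge\eta\equiv(\gamma A)^{2p},
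\]
with $\gamma>0$ independent of $p$ and $r'$.

From now on $A$ has this value. We take $r'$ small first, and then $p$ large. If $r'<\gamma r^2/2$, Eq.~(\ref{schwarz}) shows that the harmonics $k\ge2$ are negligible compared with $\eta$. Writing a dot for $\partial_\vartheta$, we obtain
\begin{equation}
\eps=0\ \text{ and }\ |\dot\eps|\ge\eta\quad\text{at }\vartheta=0\text{ and }\vartheta=\frac\pi2,
\qquad\dot\eps(0)\,\dot\eps(\pi/2)<0 .
\label{slopes}
\end{equation}
Equation~(\ref{schwarz}) also shows that $\eps/A$ and $\dot\eps/A$ are exponentially small in $p$.

\section{Temporal stability of the breathers}
\label{stability}

Let $\Phi$ be the time-$2\pi$ map of Eq.~(\ref{rel}) on the whole of $H^1$, without parity restriction. Let $\mathcal M$ be its derivative at $v(0)$. Because the damping is uniform, $S=e^{2\pi\eps}\mathcal M$ preserves the symplectic form. Up to a constant factor, this form is
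\begin{equation}
\varpi=\ell\,dX\wedge d\varphi+\big\langle d\re c\wedge(1-B^2)^{-1}d\im c\big\rangle .
\label{form}
\end{equation}
The damping is exponentially weak, so a perturbative estimate of $\mathcal M$ cannot decide stability. The symplectic structure will be essential.

\subsection{The period map}

Consider first flat solutions without damping. They form an oscillator with one degree of freedom and energy $e=E(A\mu)/A^2$. Near the equilibrium, its period $T$ and the phase $\Theta$ gained over one period are holomorphic functions of $A^2e$.

This oscillator is not isochronous. Indeed, with $f=a+g$, the variable $y=g\sigma$ satisfies
\[
y_{ss}+(\nu^2-gE)\,y-\tfrac32fy^2+\tfrac12y^3=-fgE ,
\]
and a small oscillation of amplitude $y_0$ has $gE\simeq-\nu^2y_0^2/4gf$. The usual anharmonic correction~\cite{Landau} shifts the frequency by
\[
-\Big[\frac{3f^2-\nu^2}{8gf\nu}+\frac{15f^2-3\nu^2}{16\nu^3}\Big]y_0^2 ,
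\]
which is negative because $f>\nu$. Therefore
\begin{equation}
dT/de=T_1A^2+O(A^4),
\label{twist}
\end{equation}
where $T_1$ has a fixed sign and $|T_1|\ge1/C$.

Since $\partial_Xe=-2(a-g)+O(A)$ at $v(0)$, we can use $(e,\varphi,c)$ as coordinates. We magnify the first one by setting $Q=\ell(e-e_0)$, where $e_0$ is its value at $v(0)$. On a complex ball of fixed size around $v(0)$ in the variables $(Q,\varphi,c,c^*)$, we claim that
\begin{equation}
\Phi(Q,\varphi,c)=(Q,\varphi,\Lambda c)+O(A/\ell).
\label{map}
\end{equation}

By Eq.~(\ref{mean}), $\mu$ follows the flat oscillator up to $O(A/\ell)$. The periodicity of $v$ then forces $T(e_0)=2\pi+O(A/\ell)$. On the ball, $e$ varies by $O(1/\ell)$, so $\mu(2\pi)=\mu(0)+O(A/\ell)$, and $\Theta(2\pi)$ is constant up to $O(A/\ell)$. The periodicity of $c_1$ gives $e^{2\pi i\omega_1+i\Theta(2\pi)}=1+O(A/\ell)$. With Eq.~(\ref{avc}), this proves the claim for $\varphi$ and $c$.

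For $Q$, we note that the equation for $\hat\mu$ conserves $e+2g\sigma\mathcal N/\ell$ up to $O(\eps)$. Over one period, $\sigma$ changes by $O(A^2/\ell)$. By Eq.~(\ref{avmu}), $e$ thus changes by $O(A/\ell^2)$, which completes the proof of Eq.~(\ref{map}).

Norms now refer to the magnified coordinates. By Cauchy's inequality,
\[
S=S_0+O(A/\ell),\qquad S_0={\rm diag}(1,1,\Lambda,\Lambda^{-1}),
\]
and $S_0$ is unitary. By Eq.~(\ref{gap}), the spectrum of $S_0$ has three parts:
\begin{itemize}
\item the eigenvalue $1$, of multiplicity six, carried by $Q$, $\varphi$ and the modes $n=\pm1$;
\item the numbers $\Lambda_n$ with $|n|\ge2$ and their limit points, which lie counterclockwise from the $q$th roots of unity, at distances between $1/(C\ell)$ and $C/\ell$;
\item their complex conjugates, which lie clockwise from these roots.
\end{itemize}
We surround these parts with disjoint contours of length $O(1/\ell)$. The contours are symmetric with respect to the unit circle and stay at a distance at least $1/(C\ell)$ from the spectrum of $S_0$.

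For small $A$, the resolvent of $S$ is $O(\ell)$ on these contours. The spectral projections $P$, $P_+$, $P_-$ of $S$ differ by $O(A)$ from the projections $P^0$, $P^0_+$, $P^0_-$ of $S_0$. With $N=S-1$ and $P_\perp=1-P$, we also have
\begin{equation}
NP=O(1/\ell),\qquad N^{-1}P_\perp=O(\ell).
\label{res}
\end{equation}

\subsection{The higher modes}

We use the Krein signature~\cite{Krein}. The Hermitian form $i\varpi(\bar u,u')$ is preserved by $S$. Because the contours are symmetric, the three spectral subspaces are mutually orthogonal for it.

Let $\mathcal J$ be the operator of this form in the $L^2$ scalar product. By Eq.~(\ref{form}), $\mathcal J$ and its inverse are uniformly bounded on $L^2$ and on $H^1$. Moreover, $\mathcal J$ commutes with $P_\pm^0$ and is uniformly definite on their ranges.

The operator $\mathcal K=\mathcal J(P_\pm-P_\pm^0)$ is therefore symmetric in $L^2$, and its $H^1$ norm is $O(A)$. By a lemma of Lax~\cite{Lax}, its $L^2$ norm is no larger. (For $\|u\|=1$, symmetry gives $\|\mathcal Ku\|^{2^j}\le\|\mathcal K^{2^j}u\|$, and one lets $j\to\infty$.) The Hermitian form is thus definite on the range of $P_\pm$, and equivalent there to the squared $L^2$ norm. Hence the orbits of $S$ in this range are bounded in $L^2$.

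They grow at most polynomially in $H^1$. Indeed, along a solution $u$ of the linearized equation with the damping removed, the second variation $E''(v)[u,u]$ has the derivative $E'''(v)[v_s,u,u]$. At fixed $p$ this is $O(\|u\|^2)$, since $v_s$ is bounded.

The spectral radius of $S$ on the range of $P_\perp$ is consequently at most $1$. That of $\mathcal M$ is at most $e^{-2\pi\eps}$.

\subsection{The six remaining multipliers}

The range of $P$ splits into two symplectic spaces: an odd one of dimension two and an even one of dimension four. They contain $v_\theta$ and $v_s$ respectively, both with multiplier $1$. The multipliers come in pairs with product $e^{-4\pi\eps}$. The six of them are therefore
\[
1,\quad1,\quad e^{-4\pi\eps},\quad e^{-4\pi\eps},\quad\lambda_1,\quad\lambda_2,
\qquad\text{with }\lambda_1\lambda_2=e^{-4\pi\eps}.
\]
The last two are close to $1$, and either real or complex conjugate. If $\eps>0$, they lie inside the unit circle as soon as
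\[
\Delta\equiv(1-\lambda_1)(1-\lambda_2)>0 .
\]

We compute $\Delta$ at $\vartheta=0$ and $\vartheta=\pi/2$, where $\eps=\dot a=\dot g=0$. Let $\bx=\dot v(0)$ and $\bd=\partial_\eps\Phi$. Differentiating the fixed-point equation gives $N\bx=-\dot\eps\,\bd$.

Both vectors are annihilated by $dE$. For $\bx$ this holds because $E(v(0))$ is even around these values of $\vartheta$, and for $\bd$ it follows from Eqs.~(\ref{energy}) and (\ref{action}). Since $dE$ is proportional to $\varpi(v_s,\cdot)$, it also annihilates $P\bx$ and $P\bd$.

We intersect the four-dimensional space with $\ker dE$ and take the quotient by $v_s$. The result is a symplectic plane, on which $N$ has determinant $\Delta$. This gives the exact relation
\begin{equation}
\Delta\;\varpi(P\bx,P\bd)=-\dot\eps\;\varpi(P\bd,NP\bd).
\label{Delta}
\end{equation}

\emph{Left side.} Comparison with $A=0$ gives $\bd=-2\pi(\mu(0),c(0))+O(A)$ in the variables $(\mu,c)$, and $\dot c(0)=ic(0)+O(A)$. The periodic function $\dot\mu$ solves the linear equation of the case $A=0$, with a forcing $O(A)\dot\mu+O(A/\ell)$. By Eq.~(\ref{norm}), its kernel coordinates vanish. Hence $\dot\mu=O(A/\ell)$, and Eq.~(\ref{form}) gives $\varpi(\bx,\bd)=2\pi b^2+O(A)$. The vector $P_\perp\bx=-\dot\eps N^{-1}P_\perp\bd$ is exponentially small, so
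\begin{equation}
\varpi(P\bx,P\bd)=2\pi b^2+O(A).
\label{left}
\end{equation}

\emph{Right side.} We write $\bd=d_e\partial_e+\bd'$, where $\partial_e=\ell\,\partial_Q$, $d_e=4\pi(a-g)+O(A)$ and $\bd'=O(1)$. By Eq.~(\ref{res}), the terms containing $\bd'$ contribute $O(1)$. It remains to evaluate
\[
\varpi(P\partial_e,NP\partial_e)=\varpi(\partial_e,N\partial_e)-\varpi(N^{-1}P_\perp N\partial_e,P_\perp N\partial_e).
\]
We have $N\partial_e=O(A)$. Since $h=O(A)$, differentiating Eq.~(\ref{avc}) shows that the modes $|n|\ge2$ of $N\partial_e$ are $O(A^2+A/\ell)$. For $\ell\ge1/A$ we get $P_\perp N\partial_e=O(A^2)$, so the second term is $O(\ell A^4)$.

The first term equals $\ell\,\partial_e\varphi(2\pi)/\partial_Xe$. Comparison with the flat oscillator gives
\[
\partial_e\varphi(2\pi)=-\varphi_s\,dT/de+O(A/\ell),\qquad\varphi_s=-(a-g)+O(A).
\]
With Eq.~(\ref{twist}), we obtain
\begin{equation}
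\varpi(P\bd,NP\bd)=-\tfrac12\,d_e^2\,\ell A^2\,[T_1+O(A)]+O(1).
\label{right}
\end{equation}

For small $r'$ and large $p$, Eqs.~(\ref{Delta})--(\ref{right}) show that $\Delta/\dot\eps$ has modulus larger than $1$, and has the same sign at $\vartheta=0$ and at $\vartheta=\pi/2$. By Eq.~(\ref{slopes}), $\Delta\ge\eta$ at one of these two points. We call it $\vartheta_0$.

\subsection{Nonlinear stability}

We have $\Delta=2+2e^{-4\pi\eps}-\tr(\mathcal MP)$, where the trace is taken over even fields. In the unmagnified variables $(\mu,c)$, $\dot{\mathcal M}=O(1)$ and $P=O(\ell)$. Since $\partial_\vartheta\tr(\mathcal MP)=\tr(\dot{\mathcal M}P)$, this gives $\dot\Delta=O(\ell)$. We also have $\ddot\eps=O(1)$.

Hence $\Delta>0$ and $|\dot\eps|\ge\eta/2$ on the interval $|\vartheta-\vartheta_0|\le\eta/\ell^2$. On one half of this interval $\eps$ is positive and reaches at least $\eta^2/2\ell^2$. For large $p$, it follows that
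\begin{equation}
\frac{\eps}{a+2g}\quad\text{takes every value in }(0,\eta^3].
\label{range}
\end{equation}

For all these solutions, the eigenvalue $1$ of $\mathcal M$ has multiplicity two, and the rest of the spectrum lies in a disk of radius less than $1$. The translates of $v$ form a compact $C^1$ surface of fixed points of $\Phi$, tangent to the eigenvectors $v_s$ and $v_\theta$.

Near any of its points, we choose $C^1$ coordinates $(x,y)$ in which the surface is $y=0$ and $y$ belongs to the stable subspace. Near the origin,
\[
\Phi(x,y)=\big(x+O(\|y\|),\ \mathcal My+o(\|y\|)\big).
\]
In an equivalent $H^1$ norm for which $\mathcal M$ contracts the stable subspace, $y$ decreases geometrically and $x$ converges. This is the stability asserted in (III).

\section{Influence of the dispersion parameter $\beta$}
\label{influence}

We now return to the physical parameters through Eq.~(\ref{dictionary}). According to Eq.~(\ref{range}), a stable breather of order $p$ exists for \emph{every} detuning $\alpha\ge\eta^{-3}$. Here $\eta^{-3}\le e^{C_2p}$, with $C_2$ depending only on $\xi$ and $r'$. The other parameters are
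\[
\frac\beta\alpha=\frac{2(p+\xi)}{a+2g},\qquad
\frac{F^2}{\alpha^3}=x(1-x)^2+\frac{x}{\alpha^2},\qquad x=\frac\rho\alpha=\frac g{a+2g}.
\]
The pair $(a,g)$ is within $O(r'+1/p)$ of $(\xi,\sqrt{\xi^2-1})$. As $\xi$ runs over $(1,\infty)$, the limiting value of $x$ covers $(0,1/3)$, which is the lower branch of equilibria. Then $x(1-x)^2$ covers $(0,4/27)$.

Given $F_0$ and $\delta$, we choose a rational $\xi$ for which $x(1-x)^2$ is within $\delta/2$ of $F_0^2$, and then $r'$ small. We let $p$ be the integer closest to $\frac12R(\xi+2\sqrt{\xi^2-1})$. If $C_1\le R\le(\ln\alpha)/C_1$ with $C_1$ large, then $p$ is large, $\alpha\ge e^{C_2p}$, and Eq.~(\ref{target}) holds.

The power outside the pumped mode is $\rho A^2\|w\|^2/\ell$. By Eq.~(\ref{avc}), $\|w\|$ stays close to $b$, so this power is at least $\alpha^2/(C_1\beta)$. This completes the proof of (III). No comb can do better in order of magnitude, since Eq.~(\ref{absorb}) gives $\|\psi_\theta\|^2\le2R_0^2\alpha^2/\beta$ after a transient.

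The upper bound in Eq.~(\ref{main}) is (II). For large $\alpha$, the lower bound follows from (III) with $R=(\ln\alpha)/C_1$. On the remaining bounded range of $\alpha\ge2$, it follows from $\beta_{\rm c}\ge\beta_{\rm st}$.

The rationality of $\xi$ is a device of the proof, and comb generation does not require exact tuning. At fixed $\ell$, the map $\Phi$ depends smoothly on $(a,g,\eps)$, and these are local coordinates for $(\alpha,\beta,F)$. Some iterate of $\Phi$ sends a small neighborhood of the translates of $v$ into the neighborhood of half the size. For all nearby parameters, the solutions that start in this neighborhood therefore remain trapped away from the flat states.

\section{Conclusion}
\label{conclusion}

We have found the order of the largest normal dispersion that is compatible with Kerr comb generation in the LLE. Stationary patterns and modulational instability stop at $\beta=2(\alpha-\sqrt3)$, whereas combs persist up to $\beta$ of order $\alpha\ln\alpha$, and no further. Every comb in the intermediate range is nonstationary in all frames. We have constructed stable ones with $F^2/\alpha^3$ arbitrarily close to any value in $(0,4/27)$. A bifurcation analysis of equilibria or of stationary patterns cannot detect them.

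The result is asymptotic in $\alpha$. We have not evaluated the constants, so we do not claim that the logarithmic regime is within experimental reach. Statement (III) provides windows of parameters, and we have not estimated their widths or the basins of attraction. Whether $\beta_{\rm c}/(\alpha\ln\alpha)$ has a limit remains open.

\end{document}
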